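\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\newcommand{\cV}{\mathcal V}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}

\title[Hull laws from the two-point function]{Hull volumes and perimeters in large planar maps: a short derivation from the two-point function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In an infinitely large planar map with two marked vertices at distance $k$, the hull at distance $d<k$ from the first vertex may be finite or infinite. For large $k$ and $d$, Guitter obtained the probability of each regime, the law of the hull perimeter in each of them, and the joint law of the perimeter and volume of a finite hull. We give a short proof of these laws, for quadrangulations, triangulations and Eulerian triangulations at once. The generating function of the complement of the hull depends on $k-d$ but not on $d$. Varying $d$ therefore lets us read the required Laplace transforms off the classical two-point function. Only leading orders are needed, and every calculation is done by hand.
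\end{abstract}
\maketitle

\section{Introduction}

Take a planar map with two marked vertices at distance $k$. For $d<k$, the \emph{hull at distance $d$} is, roughly, the ball of radius $d$ around the first vertex with all its holes filled, except the one containing the second vertex. When the second vertex is at infinity, the statistics of the hull are well understood. Krikun \cite{K03,K05} related the perimeter to a branching process, Curien and Le Gall \cite{CLGa,CLGb} found the scaling limits of the perimeter and volume, and M\'enard \cite{Men} computed exact volume generating functions.

When $d$ is a finite fraction of $k$, the infinite part of the map may lie inside the hull. Building on his recursive decomposition of slices \cite{G15a,G15b,G16a,G16b}, Guitter \cite{G} computed the probability of this event and the hull laws in the two resulting regimes. He writes the iterated kernel of the slice recursion in closed form, which requires solving a quadratic equation. He expands the result to sixth order at each of two singularities, and then to subleading order at large $k$. These calculations are displayed for quadrangulations, and their outcome is reported for triangulations and Eulerian triangulations.

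Here we prove the same laws without the kernel or its iterates. We start from the cutting of a slice along the hull boundary, which is due to Guitter and which we recall. It gives an identity
\[
R_{m+s}=\sum_p C_{m,p}\,T_s^{\,p},
\]
where $R_s$ and $T_s$ are the classical generating functions that make up the two-point function, and the unknown $C_{m,p}$ counts complements of hulls. For large $s$, the factor $T_s^{\,p}$ acts as a Laplace weight on the perimeter, with parameter proportional to $1/s^2$. Since $s$ is free, the identity is itself a table of Laplace transforms for $C_{m,p}$. Moreover, the limit of infinite size acts on it as a derivation, and the two regimes are the two terms of the Leibniz rule. All the laws then follow from two exponents: at the critical point, $R_s$ and $T_s$ approach their limits as $s^{-2}$, and their singular parts grow as $s^4$.

The closest antecedent of this idea is a remark in the conclusion of \cite{G}, that the kernel is needed only through its action on suitably parametrized slice generating functions. We take from the literature the definition of the hull and the formulas for $R_s$ and $T_s$. We use no result of \cite{G} and no previously known hull law.

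Section~\ref{sec:summary} states the laws. Section~\ref{sec:strategy} derives the above identity and takes the limit of infinite size. Section~\ref{sec:calc} lets $k$ and $d$ grow and completes the proof, and Section~\ref{sec:conclusion} contains final remarks. A routine analyticity check is given in Appendix~\ref{app:A}, and mean values are discussed in Appendix~\ref{app:B}.

\section{Summary of the results}\label{sec:summary}

We consider planar (i) quadrangulations, (ii) triangulations and (iii) Eulerian triangulations. In case (iii), distances are measured along paths having black faces on their left. A \emph{$k$-pointed-rooted map} has an origin $v_0$ and a root edge joining a vertex $v_1$ at distance $k$ from $v_0$ to a vertex at distance $k-1$. For $2\le d\le k-1$, we define the hull exactly as in \cite{G} (see Sect.~\ref{sec:gf}). Its perimeter is $\cL(d)$ and its number of faces is $\cV(d)$, and we set
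\[
L(d)=\cL(d)/d^2,\qquad V(d)=\cV(d)/d^4 .
\]
The family enters the laws only through the constants
\begin{equation}\label{eq:cf}
\text{(i) } c=\tfrac13,\ f=36;\qquad \text{(ii) } c=\tfrac12,\ f=192;\qquad \text{(iii) } c=\tfrac14,\ f=16 .
\end{equation}
In case (iii) we count white faces only, as in \cite{G16b}. This is the convention that gives the value $f=16$ of \cite{G}; counting both colors replaces it by $32$.

The three statements below form the theorem of \cite{G} that we prove.

\subsection{The two regimes}\label{sec:regimes}
Fix $k$ (large enough) and $d$, and draw uniformly a $k$-pointed-rooted map with $N$ faces, with $N$ even in case (ii). As $N\to\infty$, the triple $(\cL(d),\cV(d),N-\cV(d))$ has a limiting law $P_k$, with expectation $E_k$. Under $P_k$, the perimeter is finite and exactly one of the two volumes is infinite. The \emph{out-regime} is the event $\cV(d)<\infty$ and the \emph{in-regime} is its complement. We write $E^{\rm out}_{k,d}$ and $E^{\rm in}_{k,d}$ for the expectations restricted to these events, without normalization.

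From now on, $\lim_k$ denotes the limit $k\to\infty$ with $d/k\to u\in(0,1)$. The probabilities of the two regimes tend to
\begin{equation}\label{eq:p}
p^{\rm out}(u)=\tfrac14\,(4-7u^6+3u^7),\qquad p^{\rm in}(u)=\tfrac14\,(7-3u)\,u^6 .
\end{equation}

\subsection{The perimeter in each regime}
Put
\[
B=\frac{(1-u)^2}{u^2},\qquad X=\frac{L}{cB},\qquad \cE(X)=e^X\bigl(1-\operatorname{erf}\sqrt X\bigr).
\]
The laws of $L(d)$ restricted to the two regimes converge weakly to the measures on $L>0$ with densities
\begin{equation}\label{eq:D}
\begin{split}
D^{\rm out}(L,u)&=\frac{(1-u)^4}{2cu}\,e^{-BX}\Bigl(X(2X^2-5X+6)\,\cE(X)-2\sqrt{\tfrac X\pi}\,(X^2-10X-2)\Bigr),\\
D^{\rm in}(L,u)&=\frac{u^5\,(BX+2)}{2c(1-u)^2}\,e^{-BX}\Bigl(2\sqrt{\tfrac X\pi}\,(X+1)-X(2X+3)\,\cE(X)\Bigr).
\end{split}
\end{equation}

\subsection{The joint law of the perimeter and volume of a finite hull}
For $\sigma\ge0$, put
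\[
y=\tfrac12(f\sigma)^{1/4},\qquad A=y^2\Bigl(\coth^2y-\frac23\Bigr),\qquad W=\frac{y^3\cosh y}{\sinh^3y},
\]
with $A=W=1$ at $\sigma=0$. The main formula is, for $\sigma,\tau\ge0$,
\begin{equation}\label{eq:joint}
\lim_k E_k\Bigl(e^{-\sigma V(d)-\tau L(d)}\Bigm|\cV(d)<\infty\Bigr)
=\frac{(1-u)^6}{u^3\,p^{\rm out}(u)}\;W\,M\bigl(B(A+c\tau)-1\bigr),
\end{equation}
where
\begin{equation}\label{eq:M}
M(\mu)=\frac1{\mu^4}\Bigl(3\mu^2-5\mu+6+\frac{4\mu^5+16\mu^4-7\mu^2-40\mu-24}{4(1+\mu)^{5/2}}\Bigr)
\end{equation}
(the singularity at $\mu=0$ is removable). Finally, let $L_k\to L$ be possible values of $L(d)$ in the out-regime. Then, whatever the value of $u$,
\begin{equation}\label{eq:cond}
\lim_k E_k\Bigl(e^{-\sigma V(d)}\Bigm|\cV(d)<\infty,\ L(d)=L_k\Bigr)=W\,e^{-(A-1)L/c}.
\end{equation}

\section{Proof of the laws: the strategy}\label{sec:strategy}

\subsection{Generating functions}\label{sec:gf}
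We first reduce case (iii) to case (i). Each triangle has exactly one edge whose ends have distances differing by $2$. Erasing these edges preserves distances and leaves one quadrangle per white face. This is a bijection onto the pointed quadrangulations in which the distances around every face read $j,j+1,j+2,j+1$, and the hull is that of the quadrangulation \cite[Sects.~2.1 and 3.1]{G16b}. The operations below only shift distances, so they respect this condition on faces.

We now recall the definitions of \cite{G16a}. Open a $k$-pointed-rooted map along the leftmost geodesic to $v_0$ that starts with the root edge. This is a bijection onto \emph{$k$-slices}. These are the maps with a simple boundary made of three parts:
\begin{itemize}
\item a \emph{base}, which is the root edge;
\item a left side, which is a geodesic of length $k$ from $v_1$ to the \emph{apex} $v_0$;
\item a right side, of length $k-1$, which is the only geodesic from the other end of the base to the apex.
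\end{itemize}
In case (i), a \emph{step} is a path of two edges with distinct ends, whose vertices are at distances $d-1,d,d-1$ from the apex. In case (ii), it is an edge between two distinct vertices at distance $d$. Start from the right side and always take the leftmost step, without backtracking. This draws a simple path, the \emph{separating line}, which ends on the left side after some number $p\ge1$ of steps. The hull is the part of the slice between this line and the apex, and we call the rest the \emph{lower part}. Thus $\cL(d)=\varepsilon p$, with $\varepsilon=2,1,2$ in cases (i), (ii), (iii).

In case (i), a \emph{$T$-slice of height $\ell$} is an $\ell$-slice with $\ell\ge2$. In case (ii), it is defined like a slice, but with both sides of length $\ell\ge1$. Give each inner face a weight $g$. Let $R_s(g)$ count the $\ell$-slices with $1\le\ell\le s$, including the single edge, and let $T_s(g)$ count the $T$-slices of height at most $s$. We have $T_{s_0}=0$ for $s_0=1,0,1$ respectively.

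The next decomposition comes from \cite{G15a,G15b,G16a,G16b}. Cut the hull along the leftmost geodesics from the ends of the steps to the apex. Two consecutive geodesics coincide after they meet, and together with the step between them they enclose a $T$-slice. The first and last geodesics follow the two sides, which meet only at the apex. So the hull becomes a sequence of $p$ $T$-slices of maximal height exactly $d$.

Conversely, keep the lower part, put $m=k-d$, and take \emph{any} $p$ $T$-slices, of maximal height $d'$ say. Glue them on the steps, and to one another along their sides, starting from the line. Label the vertices of each piece by their former distances, shifted so that the labels match and the largest label on the line is $d'$. Adjacent labels differ by at most $1$, a single vertex has label $0$, and every other vertex has an edge leading to a smaller label. Hence the labels are the distances from that vertex. Along the right side the descending edge is unique, so we have built an $(m+d')$-slice. The same uniqueness in each $T$-slice shows that the seams are leftmost geodesics.

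The line is the separating line at distance $d'$ of this new slice, because being leftmost depends on the lower part only. Indeed, a step to the left of the chosen one leaves the line by an edge of the lower part. It can use an edge inside the hull only in case (i), when its middle vertex lies on the line, and it could then be completed by an edge of the line instead.

The set of possible lower parts therefore depends on $m$ and $p$, but not on $d$. Let $C_{m,p}(g)$ be its generating function. If the faces of the hull receive the weight $h$ instead of $g$, the $k$-pointed-rooted maps with $\cL(d)=\varepsilon p$ are counted by
\begin{equation}\label{eq:fact}
C_{m,p}(g)\,H_{d,p}(h),\qquad H_{d,p}=T_d^{\,p}-T_{d-1}^{\,p}.
\end{equation}
For $h=g$, the sum of \eqref{eq:fact} over $p$ is $R_{m+d}-R_{m+d-1}$. Summing over $s_0<d\le s$ and setting $C_{m,0}=R_{m+s_0}$, we get
\begin{equation}\label{eq:master}
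\sum_{p\ge0}C_{m,p}\,T_s^{\,p}=R_{m+s}\qquad (m\ge1,\ s> s_0).
\end{equation}
We shall never compute $C_{m,p}$.

\subsection{The two-point function at large distance}\label{sec:two}
The series $R_s$ and $T_s$ are classical \cite{BDG,DF,BG}; see also \cite{G15a,G15b,G16b}, whose notation we follow. For $F=R$ or $T$,
\begin{equation}\label{eq:F}
F_s=F_\infty\,\frac{(1-x^{s+1-\beta})(1-x^{s+\gamma+\beta})}{(1-x^{s+1})(1-x^{s+\gamma})},
\end{equation}
with the following data, where $0<x<1$ and $\xi=x+1/x$:
\[
\renewcommand{\arraystretch}{1.9}
\begin{array}{c|ccc|cc}
 & g & R_\infty & T_\infty & (\beta,\gamma)\text{ for }R & (\beta,\gamma)\text{ for }T\\ \hline
\text{(i)} & \frac{\xi+1}{(\xi+4)^2} & \frac{\xi+4}{\xi+1} & \frac{\xi+4}{(\xi+1)^2} & (1,2) & (2,2)\\
\text{(ii)} & \frac{(\xi+2)^{1/4}}{(\xi+10)^{3/4}} & \frac{(\xi+10)^{1/2}}{(\xi+2)^{1/2}} & \frac{(\xi+10)^{1/4}}{(\xi+2)^{3/4}} & (1,1) & (1,2)\\
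\text{(iii)} & \frac{\xi}{(\xi+2)^2} & \frac{\xi+2}{\xi} & \frac{\xi+1}{\xi^2} & (1,3) & (2,3)
\end{array}
\]
The critical weight $g_*$ corresponds to $\xi=2$. For a series $G(g)$ we write
\[
G^*=G(g_*),\qquad G^\sharp=\lim_{n\to\infty}n^{5/2}g_*^n\,[g^n]G .
\]
In case (ii), each of our series is even or odd, and $n$ runs through the corresponding parity class.

Put $x=e^{-2a}$, so that $\xi=2+4a^2+O(a^4)$, and $\kappa_F=\beta(\beta+\gamma-1)$. The table gives
\begin{equation}\label{eq:table}
g/g_*=1-16a^4/f+O(a^6),\qquad F_\infty/F_\infty^*=1-\kappa_Fa^2/3+O(a^4).
\end{equation}
We write $\kappa=\kappa_T$. It equals $6,2,8$ in the three cases, so that $c=\varepsilon/\kappa$.

\emph{From now on we divide $F_s$ by the constant $\kappa_FF_\infty^*$}, and rescale $C_{m,p}$ so that \eqref{eq:master} still holds. This changes no probability. Formula \eqref{eq:F} becomes
\begin{equation}\label{eq:sinh}
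F_s=\frac{F_\infty}{\kappa_FF^*_\infty}\Bigl(1-\frac{\sinh(\beta a)\,\sinh((\beta+\gamma-1)a)}{\sinh((s+1)a)\,\sinh((s+\gamma)a)}\Bigr).
\end{equation}
This is an even analytic function of $a$ near $0$. It has no $a^2$ term: the fraction in \eqref{eq:F} is proportional to $1+\kappa_Fa^2/3+O(a^4)$, which cancels against \eqref{eq:table}. Its coefficients are rational functions of $s$. Since
\[
z^2/\sinh^2z=1-z^2/3+z^4/15-2z^6/189+\cdots,
\]
those of $a^4$ and $a^6$ are equivalent to $-s^2/15$ and $2s^4/189$ for large $s$.

By \eqref{eq:table}, $a^2=\frac14\sqrt f\,\delta+O(\delta^2)$ is analytic in $\delta=\sqrt{1-g/g_*}$. So $F_s$ has no term in $\delta$, and singularity analysis (Appendix~\ref{app:A}) shows that $F_s^\sharp$ is a fixed positive multiple of its coefficient of $\delta^3$. We obtain
\begin{equation}\label{eq:exponents}
F_s^*=\frac1{\kappa_F}-\frac1{(s+1)(s+\gamma)},\qquad F_s^\sharp\sim b\,s^4,
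\end{equation}
with \emph{the same constant $b>0$ for $R$ and $T$}. Both quantities are rational in $s$, so
\begin{equation}\label{eq:increments}
F_s^*-F_{s-1}^*\sim 2/s^3,\qquad F_s^\sharp-F_{s-1}^\sharp\sim4b\,s^3 .
\end{equation}

To measure volumes we shall take $h=g_*e^{-\sigma/d^4}$. By \eqref{eq:table}, the corresponding $a$ satisfies $ad\to y$. Then \eqref{eq:sinh} gives
\begin{equation}\label{eq:AW}
T_d(h)=\frac1\kappa-\frac{A+o(1)}{d^2},\qquad T_d(h)-T_{d-1}(h)\sim\frac{2W}{d^3}.
\end{equation}
The first estimate uses $A=y^2/3+y^2/\sinh^2y$. The second uses
\[
\sinh(z+a)\sinh(z'+a)-\sinh z\,\sinh z'=\sinh a\,\sinh(z+z'+a).
\]

\subsection{The limit $N\to\infty$ as a Leibniz rule}\label{sec:N}
Let $G_1$ and $G_2$ have non-negative coefficients, and suppose that $G_1^\sharp$ and $G_2^\sharp$ exist. Splitting the convolution at $n/2$ and using dominated convergence, we get
\begin{equation}\label{eq:leibniz}
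(G_1G_2)^\sharp=G_1^\sharp\,G_2^*+G_1^*\,G_2^\sharp .
\end{equation}
This is the familiar ``one big jump'' property of subexponential sequences \cite{CNW}.

To apply it to \eqref{eq:master} term by term, we need a bound that is summable in $p$. Put $\|G\|=\sup_n(n+1)^{5/2}g_*^n[g^n]G$ and $t_s=T_s^*$, and fix $m$ and $s>s_0$. At $g=g_*$, the terms of $(T_{s+1}/t_{s+1})^p$ form a probability law on the non-negative integers with mean $O(p)$. By Markov's inequality, one of them is at least $\mathrm{const}/p$. Since $C_{m,p}T_{s+1}^{\,p}\le R_{m+s+1}$ coefficientwise, it follows that
\begin{equation}\label{eq:Cbound}
\|C_{m,p}\|=O\bigl(p\,t_{s+1}^{-p}\bigr),\qquad C_{m,p}^*=O\bigl(t_{s+1}^{-p}\bigr).
\end{equation}
In a product of $p+1$ monomials of total degree $n$, one factor has degree at least $n/(p+1)$. Hence
\[
\|C_{m,p}T_s^{\,p}\|\le(p+1)^{5/2}\bigl(\|C_{m,p}\|\,t_s^p+p\,C^*_{m,p}\|T_s\|\,t_s^{p-1}\bigr)
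=O\bigl(p^{7/2}(t_s/t_{s+1})^p\bigr),
\]
which is summable because $t_s<t_{s+1}$. We check in Appendix~\ref{app:A} that the bounded sequence defining $C^\sharp_{m,p}$ converges.

Introduce the two series with non-negative coefficients
\[
\Phi_m(z)=\sum_pC^*_{m,p}\,z^p,\qquad \Psi_m(z)=\sum_pC^\sharp_{m,p}\,z^p .
\]
Applying $*$ and $\sharp$ to \eqref{eq:master} gives the two relations on which the proof rests:
\begin{equation}\label{eq:key}
\Phi_m(t_s)=R^*_{m+s},\qquad \Psi_m(t_s)+T_s^\sharp\,\Phi_m'(t_s)=R^\sharp_{m+s}.
\end{equation}
In particular, both series converge for $0\le z<1/\kappa$.

Let $Z_k=R_k^\sharp-R_{k-1}^\sharp$. It is equivalent to $4bk^3$, hence positive for large $k$. By \eqref{eq:fact}, for a uniform map with $N\to\infty$ faces,
\begin{equation}\label{eq:local}
\begin{split}
\operatorname{Prob}\bigl(\cL(d)=\varepsilon p,\ \cV(d)=n\bigr)&\to Z_k^{-1}\,C_{m,p}^\sharp\;g_*^n[g^n]H_{d,p},\\
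\operatorname{Prob}\bigl(\cL(d)=\varepsilon p,\ N-\cV(d)=n\bigr)&\to Z_k^{-1}\,H_{d,p}^\sharp\;g_*^n[g^n]C_{m,p}.
\end{split}
\end{equation}
By \eqref{eq:leibniz} and the summable bound, the sum of all these limits over $n$ and $p$ is $Z_k^{-1}\sum_p(C_{m,p}H_{d,p})^\sharp=1$. This proves that $P_k$ exists and that there is no third regime. Inserting weights in the same sums, we find
\begin{align}
E^{\rm out}_{k,d}\bigl(\alpha^{p}\,(h/g_*)^{\cV(d)}\bigr)&=Z_k^{-1}\bigl(\Psi_m(\alpha T_d(h))-\Psi_m(\alpha T_{d-1}(h))\bigr),\label{eq:out}\\
E^{\rm in}_{k,d}\bigl(\alpha^{p}\bigr)&=Z_k^{-1}\,\alpha\,\bigl(T_d^\sharp\,\Phi_m'(\alpha t_d)-T_{d-1}^\sharp\,\Phi_m'(\alpha t_{d-1})\bigr),\label{eq:in}
\end{align}
where $p$ stands for $\cL(d)/\varepsilon$.

\section{Proof of the laws: the calculations}\label{sec:calc}

\subsection{Varying the radius}\label{sec:radius}
For $\theta>0$ and $m$ large, set
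\[
\varphi_m(\theta)=\Phi_m'\Bigl(\frac1\kappa-\frac\theta{m^2}\Bigr),\qquad
\psi_m(\theta)=\frac1{b\,m^4}\,\Psi_m\Bigl(\frac1\kappa-\frac\theta{m^2}\Bigr).
\]
We claim that, as $m\to\infty$, these functions converge locally uniformly, together with their derivatives, to
\begin{equation}\label{eq:phipsi}
\varphi(\theta)=\frac1{(1+\sqrt\theta)^3},\qquad
\psi(\theta)=\frac{(1+\sqrt\theta)^4-\varphi(\theta)}{\theta^2}.
\end{equation}

Choose integers $s\sim m/\sqrt\theta$. By \eqref{eq:exponents}, $t_s=1/\kappa-\theta_m/m^2$ with $\theta_m\to\theta$. Since $\Phi_m$ is convex, the first relation in \eqref{eq:key} gives
\[
\frac{R^*_{m+s}-R^*_{m+s-1}}{t_s-t_{s-1}}\le\Phi_m'(t_s)\le\frac{R^*_{m+s+1}-R^*_{m+s}}{t_{s+1}-t_s}.
\]
By \eqref{eq:increments}, both bounds are equivalent to $s^3/(m+s)^3$, so $\varphi_m(\theta_m)\to\varphi(\theta)$. The second relation in \eqref{eq:key} then gives
\[
\psi_m(\theta_m)=\frac{(m+s)^4-s^4\,\varphi(\theta)}{m^4}+o(1)\longrightarrow\psi(\theta).
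\]
This holds for every $\theta>0$. The functions $\varphi_m,\psi_m$ are monotone and $\varphi,\psi$ are continuous, so pointwise convergence follows.

When differentiable convex functions converge pointwise on an open interval to a differentiable function, they and their derivatives converge locally uniformly \cite[Theorems 10.8 and 25.7]{Roc}. This applies to $\varphi_m$ and $\psi_m$, and then to their successive derivatives, which are all convex up to sign. The claim is proved.

\subsection{The probabilities of the regimes and the joint law}\label{sec:laplace}
Now let $m=k-d$, so that $m^2/d^2\to B$. Take $\alpha=e^{-\varepsilon\tau/d^2}$ and $h=g_*e^{-\sigma/d^4}$, and write
\[
\alpha T_d(h)=\frac1\kappa-\frac{\theta_-}{m^2},\qquad \alpha T_{d-1}(h)=\frac1\kappa-\frac{\theta_+}{m^2}.
\]
By \eqref{eq:AW} and $c=\varepsilon/\kappa$,
\[
\theta_\pm\to\theta=B(A+c\tau),\qquad \theta_+-\theta_-\sim 2BW/d .
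\]
The right-hand side of \eqref{eq:out} is $bm^4(\psi_m(\theta_-)-\psi_m(\theta_+))/Z_k$. As $Z_k\sim4bk^3$, the mean value theorem gives
\begin{equation}\label{eq:limout}
\lim_kE^{\rm out}_{k,d}\bigl(e^{-\sigma V(d)-\tau L(d)}\bigr)=-\frac{(1-u)^6}{2u^3}\;W\,\psi'(\theta).
\end{equation}
In \eqref{eq:in} we have $\sigma=0$, and the difference is
\begin{multline*}
(T_d^\sharp-T_{d-1}^\sharp)\,\varphi_m(\theta_-)+T^\sharp_{d-1}\bigl(\varphi_m(\theta_-)-\varphi_m(\theta_+)\bigr)\\
=bd^3\bigl(4\varphi(\theta)-2B\varphi'(\theta)+o(1)\bigr).
\end{multline*}
Therefore
\begin{equation}\label{eq:limin}
\lim_kE^{\rm in}_{k,d}\bigl(e^{-\tau L(d)}\bigr)=u^3\Bigl(\varphi(\theta)-\frac B2\,\varphi'(\theta)\Bigr),\qquad\theta=B(1+c\tau).
\end{equation}
It only remains to put \eqref{eq:limout} and \eqref{eq:limin} in the form of Section~\ref{sec:summary}.

At $\tau=0$ we have $1+\sqrt\theta=1/u$, and \eqref{eq:limin} equals $u^6\bigl(1+\frac34(1-u)\bigr)$. This is $p^{\rm in}(u)$, which proves \eqref{eq:p}.

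Next put $\theta=1+\mu$. Then
\[
(1+\sqrt\theta)^4=\mu^2+8\mu+8+4(\mu+2)\sqrt\theta,\qquad
\varphi(\theta)=\frac{(\mu+4)\sqrt\theta-3\mu-4}{\mu^3},
\]
so that
\[
\psi(1+\mu)=1+\frac6\mu-\frac5{\mu^2}+\frac4{\mu^3}+\frac{4\mu+8-\mu^{-2}-4\mu^{-3}}{(1+\mu)^{3/2}} .
\]
One differentiation shows that $-\frac12\psi'(1+\mu)$ is the function $M(\mu)$ of \eqref{eq:M}. Dividing \eqref{eq:limout} by $p^{\rm out}(u)$ proves \eqref{eq:joint}.

\subsection{The perimeter densities}
Put $w=\sqrt\theta$. The partial fraction expansion of $\psi$ is
\[
\psi=1+\frac{14}w+\frac7{w^3}-\frac{10}{1+w}-\frac4{(1+w)^2}-\frac1{(1+w)^3}.
\]
As functions of $\theta$, $1/w$ and $1/w^3$ are the Laplace transforms of $1/\sqrt{\pi X}$ and $2\sqrt{X/\pi}$. We also have the standard formula
\[
\frac1{r+w}=\int_0^\infty e^{-\theta X}\Bigl(\frac1{\sqrt{\pi X}}-r\,\cE(r^2X)\Bigr)dX .
\]
Differentiating it at $r=1$ shows that $(1+w)^{-2}$ is the transform of $(1+2X)\cE(X)-2\sqrt{X/\pi}$. A second differentiation gives $(1+w)^{-3}$. Thus $\varphi$ and $\psi-1$ are the transforms of
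\begin{align*}
\check\varphi(X)&=2(X+1)\sqrt{X/\pi}-X(2X+3)\,\cE(X),\\
\check\psi(X)&=(2X^2-5X+6)\,\cE(X)-2(X^2-10X-2)/\sqrt{\pi X}.
\end{align*}
With $L=cBX$ and $\sigma=0$ we have $e^{-\theta X}=e^{-BX}e^{-\tau L}$. So \eqref{eq:limout} and \eqref{eq:limin} are the Laplace transforms, in the variable $L$, of
\[
\frac{(1-u)^6}{2u^3\,cB}\,e^{-BX}X\,\check\psi(X)\qquad\text{and}\qquad
\frac{u^3}{cB}\,e^{-BX}\Bigl(1+\frac{BX}2\Bigr)\check\varphi(X).
\]
These are the densities \eqref{eq:D}. The continuity theorem for Laplace transforms gives the weak convergence.

\subsection{The volume at fixed perimeter}
By the first line of \eqref{eq:local}, the conditional expectation in \eqref{eq:cond} is exactly $H_{d,p}(h)/H_{d,p}(g_*)$, where $\varepsilon p=L_kd^2$. By the mean value theorem and \eqref{eq:AW},
\[
H_{d,p}(h)\sim\frac{2W}{d^3}\;p\,\Bigl(\frac1\kappa-\frac{A+o(1)}{d^2}\Bigr)^{p-1}
\sim\frac{2p\,\kappa^{1-p}}{d^3}\;W\,e^{-AL/c},
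\]
since $\kappa p/d^2\to L/c$. Dividing by the same estimate at $\sigma=0$ gives \eqref{eq:cond}. All the statements of Section~\ref{sec:summary} are now proved.

\section{Conclusion}\label{sec:conclusion}

The weights on the perimeter and on the volume act in the same way. Up to a prefactor, they replace the radius $d$ by $d/\sqrt{A+c\tau}$ and leave $k-d$ unchanged. This is why the same function $M$ governs both the probability of the out-regime and the joint law. The universality of the laws is also explained, since Section~\ref{sec:calc} uses the family of maps only through \eqref{eq:exponents}--\eqref{eq:AW}.

The function $\varphi$ is not new. It is the limiting Laplace transform of the perimeter of horohulls in the uniform infinite planar triangulation \cite{CM}, and $\check\varphi$ occurs in the law of the exit measure of the Brownian snake \cite{LG}. Formula \eqref{eq:phipsi} shows that it determines the out-regime as well as the in-regime.

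\appendix
\section{Existence of the limits $R_s^\sharp$, $T_s^\sharp$ and $C^\sharp_{m,p}$}\label{app:A}

We use the transfer theorem \cite[Chaps.~VI and VII]{FS}. Suppose that an algebraic series has $g_*$ as its only singularity in $|g|\le g_*$, and that the first singular term of its expansion there is $K(1-g/g_*)^\nu$. Then its coefficients are equivalent to $Kg_*^{-n}n^{-\nu-1}/\Gamma(-\nu)$. For an even or odd series with singularities $\pm g_*$, the result is doubled along the parity class. Let $\Omega$ be the disc $|g|\le g_*$ with $g_*$ removed, and with $-g_*$ also removed in case (ii). Normalizations play no role in this appendix.

\smallskip
\emph{The series $R_s$ and $T_s$.} Write $R=R_\infty$. The table gives
\[
\begin{array}{llll}
\text{(i)} & R=1+3gR^2, & \xi+1=3/(R-1), & T_\infty=gR^3,\\
\text{(ii)} & R^2=1+8g^2R^3,\quad & \xi+2=8/(R^2-1),\quad & T_\infty=gR^2,\\
\text{(iii)} & R=1+2gR^2, & \xi=2/(R-1), & T_\infty=(R^2-1)/4,
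\end{array}
\]
and $R^*=2,\sqrt3,2$ respectively. The series $R$ has positive coefficients in $g$ (in $g^2$ for (ii)), so $|R-1|<R^*-1$ on $\Omega$. It follows that $R$ is a simple root of its equation there, and that $\xi\notin[-2,2]$. Thus $R_\infty$, $T_\infty$ and $x$ are analytic on $\Omega$, with $|x|<1$. By \eqref{eq:F}, the transfer theorem applies to $R_s$ and $T_s$.

\smallskip
\emph{The series $C_{m,p}$.} Put $\lambda=x^{s-s_0}$. By \eqref{eq:F}, $T_s/T_\infty$ and $R_{m+s}/R_\infty$ are rational functions $\hat T(x,\lambda)$ and $\hat R(x,\lambda)$, and $\hat T$ has a simple zero at $\lambda=1$. Identity \eqref{eq:master} reads
\[
\sum_p\hat C_p(x)\,\hat T(x,\lambda)^p=\hat R(x,\lambda),\qquad \hat C_p=C_{m,p}\,T_\infty^{\,p}/R_\infty .
\]
Here $\hat C_p$ is a power series in $x$ of order at least $p/2$, so both sides lie in $\mathbb R[\lambda][[x]]$. They agree at $\lambda=x^n$ for all $n\ge1$. They are therefore equal, since otherwise the lowest power of $\lambda$ in their difference would dominate for large $n$.

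Differentiating $p$ times at $\lambda=1$ shows, by induction on $p$, that $\hat C_p$ is rational in $x$. So $C_{m,p}$ is algebraic, and meromorphic on $\Omega$. By \eqref{eq:Cbound}, its coefficients are $O(g_*^{-n}n^{-5/2})$. This excludes poles on $\Omega$ and, by the transfer theorem, singular exponents $\nu<3/2$. The same theorem then shows that $C_{m,p}^\sharp$ exists.

\section{Mean values}\label{app:B}

The mean perimeters and the mean volume of a finite hull converge to those of the limiting laws. For the perimeters, it suffices to note that at $\sigma=0$ the proofs of \eqref{eq:limout} and \eqref{eq:limin} work for all $\tau>-1/c$. This gives convergence of all moments.

For the volume, let $\dot T_d=g_*T_d'(g_*)$. By Sect.~\ref{sec:two}, this is a rational function of $d$ equivalent to $fd^2/240$. Differentiating \eqref{eq:out} at $h=g_*$ gives
\[
E^{\rm out}_{k,d}\bigl(\cV(d)\bigr)=Z_k^{-1}\bigl(\dot T_d\,\Psi_m'(t_d)-\dot T_{d-1}\,\Psi_m'(t_{d-1})\bigr).
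\]
Treating this difference as we treated \eqref{eq:in}, we obtain
\[
\lim_kE^{\rm out}_{k,d}\bigl(V(d)\bigr)=\frac f{240}\,\frac{(1-u)^6}{2u^3}\,\bigl(B\psi''(B)-\psi'(B)\bigr).
\]
Since $A=1+f\sigma/240+o(\sigma)$ and $W=1-f\sigma/240+o(\sigma)$, this is minus the derivative of \eqref{eq:limout} in $\sigma$ at $\sigma=\tau=0$, as required.

\end{document}
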